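\documentclass[10pt]{article}

\usepackage[a4paper,text={140mm,222mm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{titlesec}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}{\centering\normalfont\scshape}{\thesection.}{0.5em}{}
\titlespacing*{\section}{0pt}{1.6ex plus .4ex minus .2ex}{0.9ex}
\newtheoremstyle{bika}{0.9ex}{0.9ex}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{bika}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\large Validity of the Behrens--Fisher solution for log-concave errors}\\[1.2ex]
\end{center}
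\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent
\citet{Taraldsen26} proved that the Behrens--Fisher fiducial interval is conservative
when the location errors obey a concentration condition. It is shown here that
independent symmetric errors obey this condition for all values of the unknown scales
only if they are stable. The main results dispense with the condition. For two
independent symmetric log-concave errors, the fiducial interval is conservative at every
level, whatever the laws of the independent scale estimates. Log-concavity cannot be
relaxed to unimodality, and the scale estimates cannot be allowed to be dependent unless
the errors are normal. The result extends to any number of errors when the scale
estimates are log-concave, provided each error is a normal scale mixture or has a scale
estimate that is not skewed to the right. This covers Laplace and logistic errors, and
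the combinations of normal and rectangular errors used in metrology.

\medskip\noindent
{\itshape Some key words}: Behrens--Fisher problem; Fiducial inference; Floating body;
Log-concavity; Measurement uncertainty; Stable law.

\section{Introduction}

The interval of \citet{Behrens29} and \citet{Fisher35} is calibrated by holding the
estimated scales fixed while the Student pivots vary. \citet{Robinson76} found
numerically that it is conservative. \citet{Taraldsen26} proved this for any number of
normal means by a plug-in inequality, whose hypothesis is a concentration condition
verified there for normal and symmetric stable errors. The same construction is applied
in metrology to sums that contain rectangular and other non-normal errors
\citep{WangIyer06,JCGM08}. Proposition~\ref{prop:converse} shows that such errors are
beyond the reach of the concentration condition.

This note proves the plug-in inequality without that condition when the errors are
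symmetric and log-concave and the scale estimates are independent, as they are when
they come from separate samples. Theorem~\ref{thm:two} treats two errors with no further
hypothesis, and Theorem~\ref{thm:many} treats any number under a regularity condition.
Whether that condition can be removed for three or more errors is left open. The idea of
bounding the fiducial threshold below by one that depends on the unknown scales is due
to \citet{Taraldsen26}, who used a geometric mean of the scale estimates. The bound used
here is linear.

\section{The plug-in inequality and the limits of the concentration condition}

Let $X$ and $S$ be independent random vectors in $\R^k$ and $(0,\infty)^k$, $k\ge2$, and
put $T_i=X_i/S_i$. Products, quotients and exponentials of vectors are coordinatewise,
$c\cdot X$ is the scalar product, and $\one=(1,\ldots,1)$. Let $\varepsilon\in(0,1)$ and
$\alpha=\varepsilon/2$. The \emph{plug-in inequality} holds for $(X,S)$ if, for every
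$\varepsilon$ and every measurable $d$,
\begin{equation}\label{eq:pointwise}
\pr\{\abs{s\cdot T}\le d(s)\}\ge1-\varepsilon\qquad\text{for all }s\in(0,\infty)^k
\end{equation}
implies
\begin{equation}\label{eq:plugin}
\pr\Big\{\Big\lvert\sum_iX_i\Big\rvert\le d(S)\Big\}\ge1-\varepsilon .
\end{equation}
The smallest solution $d^\ast$ of \eqref{eq:pointwise} is measurable
\citep[Lemma~1]{Taraldsen26}. If $\hat\theta_i=\theta_i+X_i$, and $(X_i,S_i)$ is an
unknown multiple $\sigma_i$ of a pair with known law, then
$\sum_i\hat\theta_i\pm d^\ast(S)$ is the fiducial interval for $\sum_i\theta_i$, and
\eqref{eq:plugin} states its validity. Other linear combinations reduce to this one by
rescaling.

The vector $X$ satisfies the \emph{concentration condition} if, for some probability
vector $w$ and with $\tilde c=\prod_ic_i^{w_i}$,
\[
\pr\Big(\tilde c\,\Big\lvert\sum_iX_i\Big\rvert\le t\Big)\ge\pr(\abs{c\cdot X}\le t)
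\qquad\text{for all }c\in(0,\infty)^k,\ t\ge0 .
\]
By \citet[Theorem~1]{Taraldsen26} this implies the plug-in inequality for every $S$.
When all scales are allowed the converse is true.

\begin{proposition}\label{prop:converse}
Suppose that $\pr(c\cdot X=0)=0$ for all $c\in(0,\infty)^k$. The following are
equivalent.
\begin{itemize}
\item[(i)] The plug-in inequality holds for $(\sigma X,S)$, for all
$\sigma\in(0,\infty)^k$ and all $S$ independent of $X$.
\item[(ii)] The vector $\sigma X$ satisfies the concentration condition for all
$\sigma\in(0,\infty)^k$.
\end{itemize}
Independent, symmetric, nondegenerate $X_i$ have these properties if and only if they
are stable with a common index.
\end{proposition}

\begin{proof}
That (ii) implies (i), and that the stable errors satisfy (ii), is shown by
\citet{Taraldsen26}. Assume (i). Let $F_c$ be the distribution function of
$\abs{c\cdot X}$, and put $\psi_r(u)=\log\min\{t:F_{e^u}(t)\ge r\}$ for $0<r<1$ and
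$u\in\R^k$. This function is finite and locally bounded above, and
$\psi_r(u+t\one)=\psi_r(u)+t$. We claim that
\begin{equation}\label{eq:mid}
\psi_r(u+v)+\psi_{r'}(u-v)\ge\psi_r(u)+\psi_{r'}(u)\qquad\text{for all }u,v,r,r' .
\end{equation}
Suppose not; then $v$ is not a multiple of $\one$. Absorb $e^u$ into $X$, so that $u=0$.
Adding a multiple of $\one$ to $v$, we can arrange that $\psi_r(v)<\psi_r(0)$ and
$\psi_{r'}(-v)<\psi_{r'}(0)$. With $c=e^v$ there are therefore $x,x'>0$ such that
$F_c(x)>F_\one(x)$ and $F_{1/c}(x')>F_\one(x')$. Let $S$ equal $\one$ or $s'=(x'/x)c$
with equal probabilities, and put $d(\one)=x$ and $d(s')=x'$. At these two points the
left side of \eqref{eq:pointwise} is
\[
\tfrac12\{F_\one(x)+F_{1/c}(x')\}\qquad\text{and}\qquad\tfrac12\{F_c(x)+F_\one(x')\} .
\]
Both exceed the left side of \eqref{eq:plugin}, which is
$\tfrac12\{F_\one(x)+F_\one(x')\}$. Taking $1-\varepsilon$ in the gap, and $d=d^\ast$
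elsewhere, contradicts (i). This proves \eqref{eq:mid}.

With $r=r'$, \eqref{eq:mid} makes $\psi_r$ midpoint convex, and hence convex. The left
side of \eqref{eq:mid} is least at $v=0$, so $\nabla\psi_r=\nabla\psi_{r'}$ wherever both
exist. The locally Lipschitz function $\psi_r-\psi_{r'}$ is therefore constant. Thus
$\abs{c\cdot X}$ has the law of $N(c)\abs{\xi}$, where $\xi=\sum_iX_i$ and
$\log N(e^u)=\psi_r(u)-\psi_r(0)$. A subgradient $w$ of $\psi_r$ at $\log\sigma$ gives
$N(c\sigma)\ge\tilde cN(\sigma)$. Here $\sum_iw_i=1$ by homogeneity, and $w_i\ge0$ because
$N$ is bounded on bounded sets. This is (ii).

For independent symmetric errors, $c\cdot X$ has the law of a multiple of $\xi$, and by
taking limits this extends to $c\in[0,\infty)^k$. Each $X_i$ then has the law of a
positive multiple of $\xi$, and so does every positive combination of two independent
copies of $\xi$. Hence $\xi$ is stable.
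\end{proof}

The only log-concave stable laws are normal, so other log-concave errors require a
restriction on $S$. The natural one is that the $S_i$ be independent. Even then,
symmetric unimodal errors can violate the plug-in inequality at any given level.

\begin{example}\label{ex:unimodal}
Let $X_1$ be uniform on $[-1,1]$, $S_1$ uniform on $[1-\alpha,1+\alpha]$ and $S_2=1$. Let
$X_2$ be $0$ with probability $1-\alpha$ and uniform on $[-4,4]$ otherwise, all variables
being independent. Put $\phi(c)=\{(1-\alpha)/c+\alpha/4\}^{-1}$. Then
$\pr(\abs{cX_1+X_2}\le x)=x/\phi(c)$ for $0<c\le3$ and $0\le x\le\min(c,1)$. For $s$ in
the range of $S_1$ we have $s/S_1\le3$ and
$(1-\varepsilon)\phi(s)\le s/(1+\alpha)\le\min(s/S_1,1)$. Since $\E S_1=1$, it follows
that $d^\ast(s,1)=(1-\varepsilon)\phi(s)$. The coverage is
$(1-\varepsilon)\E\phi(S_1)/\phi(1)$, which is less than $1-\varepsilon$ because $\phi$ is
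strictly concave.
\end{example}

\section{The main results}

From now on $X_1,\ldots,X_k,S_1,\ldots,S_k$ are independent, and $X_i$ has an even
log-concave density $f_i$. The aim is to find $\lambda\in[0,\infty)^k$ such that
\begin{equation}\label{eq:linear}
\pr\Big(\sum_iX_i>\lambda\cdot S\Big)\le\alpha,\qquad
\pr(s\cdot T>\lambda\cdot s)\ge\alpha\quad\text{for all }s\in(0,\infty)^k .
\end{equation}

\begin{lemma}\label{lem:linear}
If \eqref{eq:linear} has a solution, then \eqref{eq:pointwise} implies
\eqref{eq:plugin}. Among pairs $(X,S)$ of the above kind, solvability of
\eqref{eq:linear} is preserved under convergence in law.
\end{lemma}

\begin{proof}
The law of $s\cdot T$ is a mixture of even log-concave densities. Its tail function is
therefore strictly decreasing on $[0,\infty)$ for as long as it is positive. By symmetry,
\eqref{eq:pointwise} gives $\pr\{s\cdot T>d(s)\}\le\alpha$, so $d(s)\ge\lambda\cdot s$.
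Hence $\pr\{\abs{\sum_iX_i}>d(S)\}\le2\pr(\sum_iX_i>\lambda\cdot S)\le\varepsilon$.

Along a sequence converging in law, solutions are bounded, by tightness and the second
inequality at $s=\one$. Any limit point solves \eqref{eq:linear}, since the limiting
variables $\sum_iX_i-\lambda\cdot S$ and $s\cdot T$ have no atoms.
\end{proof}

Adding a small independent centred normal variable to $X_i$ preserves every hypothesis
used below. We may therefore assume that the $f_i$ are positive on $\R$, and so
continuous and bounded. Put $Y_i=X_i-\lambda_iS_i$. A positive log-concave function $f$
has the property that
\begin{equation}\label{eq:mlr}
x\mapsto f(x+u)/f(x)\ \text{ is nonincreasing if }u\ge0\text{ and nondecreasing if }u\le0 .
\end{equation}
The next lemma is a consequence of \eqref{eq:mlr} in the spirit of \citet{Efron65}.

\begin{lemma}\label{lem:coupling}
For all $\lambda\in[0,\infty)^k$ and $s\in(0,\infty)^k$,
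\[
\pr(s\cdot T>\lambda\cdot s)\ge\inf_{c\in(0,\infty)^k}\pr(c\cdot Y>0).
\]
\end{lemma}

\begin{proof}
Consider one coordinate and omit its index. Let $R$ be independent of $Y$ with law
$f(\lambda s)\pr(S\in ds)/\E f(\lambda S)$, and let $S'$ be an independent copy of $S$.
For every real $y$,
\begin{align*}
\E f(\lambda S)&\,\{\pr(T-\lambda>y)-\pr(Y/R>y)\}
=\E\int_{yS}^{yS'}f(\lambda S')f(\lambda S+u)\,du\\
&=\frac12\,\E\int_{yS}^{yS'}\{f(\lambda S')f(\lambda S+u)-f(\lambda S)f(\lambda S'+u)\}\,du .
\end{align*}
In the last integral $u$ has the sign of $y$. By \eqref{eq:mlr} the integrand is
nonnegative when $yS<yS'$ and nonpositive when $yS>yS'$, so the integral is nonnegative.
Thus $T_i-\lambda_i$ is stochastically larger than $Y_i/R_i$. With the $R_i$ independent
of each other and of $Y$, this gives
$\pr(s\cdot T>\lambda\cdot s)\ge\pr(\sum_is_iY_i/R_i>0)$. Now condition on the $R_i$.
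\end{proof}

\begin{theorem}\label{thm:two}
Let $X_1,X_2,S_1,S_2$ be independent, let the $X_i$ have even log-concave densities, and
let the $S_i$ be arbitrary positive random variables. Then the plug-in inequality holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:linear} it suffices to solve \eqref{eq:linear} for bounded $S_i$. Put
$G(c)=\pr(cY_1+Y_2>0)$ for $c>0$.

\textit{Step 1: every critical point of $G$ is a global minimum.} The density of $Y_i$ is
$g_i(y)=\E f_i(y+\lambda_iS_i)=f_i(y)r_i(y)$, where $r_i$ is positive and, by
\eqref{eq:mlr}, nonincreasing. Since $g_2$ is bounded and continuous and
$\E\abs{Y_1}<\infty$,
\begin{equation}\label{eq:deriv}
G'(c)=\int_{-\infty}^\infty y\,g_1(y)g_2(-cy)\,dy
=\int_0^\infty y f_1(y)f_2(cy)\,K(y,cy)\,dy ,
\end{equation}
where $K(u,v)=r_1(u)r_2(-v)-r_1(-u)r_2(v)$ is nonincreasing in $u$ and nondecreasing in
$v$. Let $U_c$ have density proportional to $yf_1(y)f_2(cy)$ on $(0,\infty)$, so that
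$cU_c$ has density proportional to $yf_1(y/c)f_2(y)$.

The functions $t\mapsto\log f_i(e^t)$ are concave, because $\log f_i$ is concave and
nonincreasing on $(0,\infty)$. Hence $f_i(ay)/f_i(y)$ is nonincreasing in $y>0$ for
$a\ge1$. As $c$ increases, $U_c$ therefore decreases and $cU_c$ increases in the
likelihood ratio order, and so in the stochastic order. Realize all the $U_c$ as quantile
transforms of one uniform variable. Both monotonicities then hold pointwise, so
$\E K(U_c,cU_c)$ is nondecreasing in $c$. By \eqref{eq:deriv} this expectation has the
sign of $G'(c)$, which proves the claim.

\textit{Step 2: choice of $\lambda$.} For $\tau\in[0,1]$ take $\lambda=t(1-\tau,\tau)$.
Then $G(1)=\pr(X_1+X_2>\lambda\cdot S)$ is continuous in $(t,\tau)$ and decreases strictly
from $1/2$ to $0$ as $t$ runs over $[0,\infty)$. It equals $\alpha$ at a unique $t(\tau)$,
which is continuous in $\tau$. Along this path
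\[
G'(1)=\E\{(X_1-\lambda_1S_1)f_2(\lambda\cdot S-X_1)\}
\]
is continuous. At $\tau=0$ we have $r_2\equiv1$, so $K\le0$ on $(0,\infty)^2$. At
$\tau=1$ we have $r_1\equiv1$, so $K\ge0$ there. Hence $G'(1)=0$ for some $\tau$, and
Step~1 gives $\inf_cG(c)=G(1)=\alpha$. By Lemma~\ref{lem:coupling} this $\lambda$ solves
\eqref{eq:linear}.
\end{proof}

For general $k$, Step~1 is replaced by the following floating body theorem of
\citet{MeyerReisner91}; see also \citet{Bobkov10}.

\begin{lemma}\label{lem:MR}
If $V$ has an even log-concave density on $\R^k$ and $0<\alpha<1/2$, then the upper
$\alpha$-quantile of $c\cdot V$ is a convex function of $c\in\R^k$.
\end{lemma}

The lemma applies directly neither to $T$, which need not be log-concave, nor to $Y$,
which need not be symmetric. We construct a symmetric log-concave vector that lies
between them, after a shift, in the following order. Write $A\preceq B$ if
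\begin{equation}\label{eq:order}
\int_u^v\pr(A>x)\,dx\le\int_u^v\pr(B>x)\,dx\qquad\text{whenever }\abs{u}\le v .
\end{equation}
For this it suffices that $\pr(A>x)\le\pr(B>x)$ for $x\ge0$ and that \eqref{eq:order}
hold for $u=-v$. The order is preserved when both sides are multiplied by a positive
constant or decreased by a nonnegative one.

Let $\mathcal W$ be the class of mixtures of uniform laws on intervals with nonpositive
midpoints. It contains all symmetric unimodal densities with nonpositive centre, and is
therefore closed under convolution. If $A\preceq B$, then $\pr(A+W>0)\le\pr(B+W>0)$ for
every independent $W$ with law in $\mathcal W$; for $W$ uniform on $[-v,-u]$ this is
\eqref{eq:order}. Replacing one term at a time gives
\begin{equation}\label{eq:replace}
\pr\Big(\sum_ic_iA_i>0\Big)\le\pr\Big(\sum_ic_iB_i>0\Big),\qquad c\in(0,\infty)^k,
\end{equation}
whenever $A_i\preceq B_i$ and all these variables are independent with laws in
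$\mathcal W$.

Call $(X_i,S_i)$ \emph{regular} if $S_i$ is constant or has a log-concave density, and at
least one of the following holds:
\begin{itemize}
\item[(a)] the law of $X_i$ is a scale mixture of centred normal laws;
\item[(b)] $\E(S_i-\E S_i-t)_+\le\E(\E S_i-S_i-t)_+$ for all $t\ge0$.
\end{itemize}
Condition (a) covers normal, Laplace and logistic errors, and densities proportional to
$\exp(-\abs{x}^p)$ with $1\le p\le2$. Condition (b) says that $S_i$ is not skewed to the
right, and holds in particular if $S_i$ is constant or symmetric about its mean.

Consider one regular pair, omit the index, and let $\lambda\ge0$. Put
\[
h(x)=f(x_+),\qquad H(x)=\int_x^\infty h(u)\,du,\qquad
b=\frac{\E\{Sf(\lambda S)\}}{\E f(\lambda S)} .
\]
The function $h$ is log-concave and nonincreasing, and $H$ is convex and decreases
strictly from $\infty$ to $0$. Moreover $H(x)\ge\pr(X>x)$, with equality for $x\ge0$.
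Define the number $m$ and the symmetric random variable $V$ by
\begin{equation}\label{eq:V}
\E H(\lambda S-m)=\tfrac12,\qquad \pr(V>x)=\E H(x+\lambda S-m)\quad(x\ge0).
\end{equation}
Both $m$ and the law of $V$ are continuous in $\lambda$, and $m=0$ when $\lambda=0$.

\begin{lemma}\label{lem:sandwich}
The variable $V$ has a positive even log-concave density, $m\ge0$, and
\[
X-\lambda S\ \preceq\ V-m\ \preceq\ b\,(T-\lambda).
\]
\end{lemma}

\begin{proof}
Put $\zeta=\lambda S-m$. The function $x\mapsto\E h(x+\zeta)$ is positive and
nonincreasing. It is log-concave, since marginals of log-concave functions are
log-concave \citep{Prekopa73}. The density $\E h(\abs{x}+\zeta)$ of $V$ is therefore
log-concave too.

\textit{Step 1: the upper bound.} Let $x\ge0$ and $y=x-\lambda b$. Convexity of $H$ gives
\[
\pr(bT>x)=\E H(\lambda S+yS/b)\ge\E H(\lambda S+y)-\frac yb\,\E\{(S-b)h(\lambda S+y)\}.
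\]
Under the law of $S$ weighted by $h(\lambda S)$, the variable $S-b$ has mean zero. By
\eqref{eq:mlr}, $y\,h(\lambda S+y)/h(\lambda S)$ is a nonincreasing function of $S$. Hence
$y\,\E\{(S-b)h(\lambda S+y)\}\le0$, and
\[
\pr(bT>x)\ge\E H(x+\lambda S-\lambda b)\qquad(x\ge0).
\]
Comparing this at $x=0$ with \eqref{eq:V} shows that $\delta=m-\lambda b\ge0$, and in
particular $m\ge0$. The right side is then $\pr(V-\delta>x)$. By symmetry of $V$ and $T$,
\[
\int_{-v}^v\pr(V-\delta>x)\,dx\le v=\int_{-v}^v\pr(bT>x)\,dx .
\]
Thus $V-\delta\preceq bT$, and subtracting $\lambda b$ gives the upper bound.

\textit{Step 2: the lower bound.} Since $m\ge0$, it is enough to show that
$X-\zeta\preceq V$. For $x\ge0$ we have $\pr(X-\zeta>x)\le\E H(x+\zeta)=\pr(V>x)$. For
$v>0$,
\[
\int_{-v}^v\pr(X-\zeta>x)\,dx=v-\E\Lambda(\zeta),\qquad
\Lambda(z)=\int_0^z\pr(\abs{X-u}\le v)\,du .
\]
It remains to prove that $\E\Lambda(\zeta)\ge0$. The derivative $\Lambda'$ is even and
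decreases to zero on $[0,\infty)$, because $f$ is even and unimodal.

Under (a), $f(x)=\int e^{-tx^2}\nu(dt)$ for a measure $\nu$ of total mass $f(0)$. The
bound $\cosh\ge1$ and Chebyshev's inequality for similarly ordered functions give
\[
\tfrac12\{f(z+x)+f(z-x)\}\ge\int e^{-tz^2}e^{-tx^2}\,\nu(dt)\ge f(z)f(x)/f(0).
\]
Put $\kappa=\Lambda'(0)/f(0)$. Integration over $x\in[-v,v]$ yields
$\Lambda'(z)\ge\kappa h(z)$ for $z\ge0$. For $z\le0$ we have
$\Lambda'(z)\le\Lambda'(0)=\kappa h(z)$. Hence $\Lambda(z)\ge\kappa\{\tfrac12-H(z)\}$ for
all real $z$, and $\E\Lambda(\zeta)\ge0$ by \eqref{eq:V}.

Under (b), Jensen's inequality gives $H(\E\zeta)\le\tfrac12$, so $\E\zeta\ge0$ and
$\zeta\ge\lambda(S-\E S)$. The shape of $\Lambda'$ makes $\Lambda$ a positive mixture of
the nondecreasing functions $\ell_t(z)=z-(z-t)_++(-z-t)_+$, $t>0$. For each of them,
$\E\ell_t(\zeta)\ge\E\ell_t\{\lambda(S-\E S)\}\ge0$ by (b).
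\end{proof}

We also use the Poincar\'e--Miranda theorem \citep{Kulpa97}: a continuous map from a box
in $\R^k$ to $\R^k$ has a zero if, for each $i$, its $i$th component is nonpositive on
one of the two faces perpendicular to the $i$th axis and nonnegative on the other.

\begin{theorem}\label{thm:many}
Let $X_1,\ldots,X_k,S_1,\ldots,S_k$ be independent, let the $X_i$ have even log-concave
densities, and let every pair $(X_i,S_i)$ be regular. Then the plug-in inequality holds.
\end{theorem}

\begin{proof}
For $\lambda\in[0,\infty)^k$, define $b_i$, $m_i$ and independent $V_i$ as above, and now
write $m$ and $V$ for the vectors. Let $q_\lambda(c)$ be the upper $\alpha$-quantile of
$c\cdot V$. It is positively homogeneous, even in each $c_i$, continuous in $\lambda$,
and convex in $c$ by Lemma~\ref{lem:MR}.

\textit{Step 1: choice of $\lambda$.} The $V_i$ have finite means and positive, bounded,
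continuous densities. By the implicit function theorem $q_\lambda$ is differentiable on
$(0,\infty)^k$. Put $\gamma(\lambda)=\nabla q_\lambda(\one)$. This is continuous in
$\lambda$, because gradients converge when differentiable convex functions converge
pointwise to a differentiable limit \citep[Theorem~25.7]{Rockafellar70}. Convexity and
homogeneity give
\begin{equation}\label{eq:support}
\gamma\cdot c\le q_\lambda(c)\quad\text{for all }c,\qquad\gamma\cdot\one=q_\lambda(\one).
\end{equation}
In particular $\gamma_i\le q_\lambda(e_i)$, where $e_i$ is the $i$th unit vector. Also
$\gamma_i\ge0$, since $q_\lambda$ is convex and even in $c_i$.

Let $t_i>0$ be the upper $\alpha$-quantile of $T_i$. If $\lambda_i=0$, then
$m_i=0\le\gamma_i$. If $\lambda_i=t_i$, then \eqref{eq:V} gives
$\pr(V_i>m_i)=\pr(X_i>t_iS_i)=\alpha$, so that $m_i=q_\lambda(e_i)\ge\gamma_i$. By the
Poincar\'e--Miranda theorem, $m=\gamma$ for some $\lambda\in\prod_i[0,t_i]$. For this
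$\lambda$, \eqref{eq:support} gives
\begin{equation}\label{eq:depth}
\pr\{c\cdot(V-m)>0\}\ge\alpha\quad\text{for all }c\in(0,\infty)^k,
\text{ with equality at }c=\one .
\end{equation}

\textit{Step 2: comparison.} The laws of $Y_i$, $V_i-m_i$ and $b_i(T_i-\lambda_i)$ belong
to $\mathcal W$. Lemma~\ref{lem:sandwich}, \eqref{eq:replace} and \eqref{eq:depth}
therefore yield
\begin{align*}
\pr\Big(\sum_iX_i>\lambda\cdot S\Big)&\le\pr\Big\{\sum_i(V_i-m_i)>0\Big\}=\alpha,\\
\pr(s\cdot T>\lambda\cdot s)&\ge\pr\Big\{\sum_i\frac{s_i}{b_i}(V_i-m_i)>0\Big\}\ge\alpha .
\end{align*}
This is \eqref{eq:linear}, and Lemma~\ref{lem:linear} completes the proof.
\end{proof}

Without (a) and (b), at most a factor $e-1$ is lost in the error probability, for any $k$.

\begin{proposition}\label{prop:factor}
In Theorem~\ref{thm:many}, replace regularity by the assumption that each $S_i$ is
constant or has a log-concave density. Then \eqref{eq:pointwise} implies
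$\pr\{\abs{\sum_iX_i}\le d(S)\}\ge1-(e-1)\varepsilon$.
\end{proposition}

\begin{proof}
We may assume $e\alpha<1$, the claim being trivial otherwise. Let $C$ be the event that
$\sum_iY_i$ exceeds its upper $e\alpha$-quantile. Then $\E(Y_i\mid C)$ is continuous in
$\lambda$. It is nonnegative when $\lambda_i=0$, since $C$ is increasing in $X_i$. It is
negative for large $\lambda_i$, uniformly in the other coordinates, since $\E(S_i\mid C)$
is bounded away from zero over all events of probability $e\alpha$. By the
Poincar\'e--Miranda theorem, $\E(Y\mid C)=0$ for some $\lambda$. The quantile defining
$C$ is then negative, so $C\supseteq\{\sum_iY_i>0\}$.

The law of $Y$ given $C$ has a log-concave density. Such a law gives probability at least
$1/e$ to each half-space whose boundary contains its mean; this is Gr\"unbaum's
inequality in the form given by \citet{LovaszVempala07}. Hence
$\pr(c\cdot Y>0)\ge\alpha$ for all $c\ne0$, and $\pr(\sum_iY_i>0)\le(e-1)\alpha$. By
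Lemma~\ref{lem:coupling}, \eqref{eq:linear} holds with $(e-1)\alpha$ in its first
inequality, and the proof of Lemma~\ref{lem:linear} applies.
\end{proof}

The standard deviation of a normal sample of size at least two has a log-concave
density, and a known scale satisfies (b). Theorem~\ref{thm:many} therefore covers a linear
measurement model with any number of normal sample means of unknown variance and any
number of independent rectangular, triangular or trapezoidal errors of known width. When
the latter are treated as random, the probabilistically symmetric interval of
\citet{JCGM08} has at least its nominal frequentist coverage in this model.

Theorem~\ref{thm:two} also extends the normal case of \citet{Taraldsen26} with dependent
scale estimates. Let $X_1,\ldots,X_{k-1}$ be normal, allow $S_1,\ldots,S_{k-1}$ any joint
law, and let $(X_k,S_k)$ be a further independent pair as in Theorem~\ref{thm:two}. Form
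geometric means over $i<k$ with weights proportional to the variances. The concentration
condition for the normal errors persists when the independent symmetric unimodal term
$c_kX_k$ is added on both sides \citep{Birnbaum48}. So \eqref{eq:pointwise} forces
$d(s)\ge d^\ast_2(\tilde s,s_k)$, where $d_2^\ast$ is the smallest threshold for the two
pairs $(\sum_{i<k}X_i,\tilde S)$ and $(X_k,S_k)$, and \eqref{eq:plugin} follows.

We conjecture, but have not proved, that Theorem~\ref{thm:two} holds as it stands for
every $k$. By Lemmas~\ref{lem:linear} and~\ref{lem:coupling} it would suffice to find
$\lambda$ for which $c\mapsto\pr(c\cdot Y>0)$ attains its minimum over $(0,\infty)^k$ at
$c=\one$, with value $\alpha$.

\begin{thebibliography}{99}\small

\bibitem[Behrens(1929)]{Behrens29}
Behrens, W.-U. (1929). Ein Beitrag zur Fehlerberechnung bei wenigen Beobachtungen.
\emph{Landwirtschaftliche Jahrb\"ucher} 68, 807--837.

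\bibitem[Birnbaum(1948)]{Birnbaum48}
Birnbaum, Z. W. (1948). On random variables with comparable peakedness.
\emph{Ann. Math. Statist.} 19, 76--81.

\bibitem[Bobkov(2010)]{Bobkov10}
Bobkov, S. G. (2010). Convex bodies and norms associated to convex measures.
\emph{Probab. Theory Relat. Fields} 147, 303--332.

\bibitem[Efron(1965)]{Efron65}
Efron, B. (1965). Increasing properties of P\'olya frequency functions.
\emph{Ann. Math. Statist.} 36, 272--279.

\bibitem[Fisher(1935)]{Fisher35}
Fisher, R. A. (1935). The fiducial argument in statistical inference.
\emph{Ann. Eugenics} 6, 391--398.

\bibitem[JCGM(2008)]{JCGM08}
JCGM (2008). \emph{Supplement 1 to the Guide to the Expression of Uncertainty in
Measurement: Propagation of Distributions Using a Monte Carlo Method}. JCGM 101:2008.

\bibitem[Kulpa(1997)]{Kulpa97}
Kulpa, W. (1997). The Poincar\'e--Miranda theorem.
\emph{Amer. Math. Monthly} 104, 545--550.

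\bibitem[Lov\'asz and Vempala(2007)]{LovaszVempala07}
Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling
algorithms. \emph{Random Structures Algorithms} 30, 307--358.

\bibitem[Meyer and Reisner(1991)]{MeyerReisner91}
Meyer, M. and Reisner, S. (1991). Characterizations of affinely-rotation-invariant
log-concave measures by section-centroid location. In \emph{Geometric Aspects of
Functional Analysis}, Lecture Notes in Math. 1469, 145--152. Springer.

\bibitem[Pr\'ekopa(1973)]{Prekopa73}
Pr\'ekopa, A. (1973). On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)} 34, 335--343.

\bibitem[Robinson(1976)]{Robinson76}
Robinson, G. K. (1976). Properties of Student's $t$ and of the Behrens--Fisher solution
to the two means problem. \emph{Ann. Statist.} 4, 963--971.

\bibitem[Rockafellar(1970)]{Rockafellar70}
Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

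\bibitem[Taraldsen(2026)]{Taraldsen26}
Taraldsen, G. (2026). Validity of the Behrens--Fisher solution. arXiv:2611.06987.

\bibitem[Wang and Iyer(2006)]{WangIyer06}
Wang, C. M. and Iyer, H. K. (2006). A generalized confidence interval for a measurand in
the presence of type-A and type-B uncertainties. \emph{Measurement} 39, 856--863.

\end{thebibliography}

\end{document}
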